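# On testing convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $S\subset\mathbb R^d$ is observed through $n$ random points, and one must decide whether it is convex or differs from every convex set by a volume of at least $\varepsilon$. We find the exact order of the smallest detectable $\varepsilon$ in two classical sampling models. First, let the points be uniform in a cube and labelled as inside or outside $S$. The order is then $n^{-2(4d+1)/((d+1)(3d+2))}$ in every dimension $d\ge2$. It is attained, against all Borel alternatives, by rejecting when an outside point falls in the convex hull of the inside points. Second, let the data be a uniform sample from a planar set, and let the alternatives have the Poincaré cone property. The order is then $n^{-8/11}$. The lower bounds hold for all tests, and both rates are faster than the best rate for estimating a convex set.

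## 1. Introduction

Most results in set estimation rest on an assumption about the shape of the target, and convexity is the oldest such assumption. Cholaquidis, Cuevas and Fraiman [8] showed that estimation by hulls still works when convexity is relaxed to a uniform version of Poincaré's cone condition. They ended by proposing the problem of testing the opening angle of the cones, whose extreme case is a test of convexity. We determine here how small a departure from convexity can be detected.

### 1.1. Testing convexity: Some history

Delicado, Hernández and Lugosi [10] gave consistent decision rules for the convexity of a support. Aaron, Cholaquidis and Fraiman [1] built a test on Janson's [13] maximal spacing. To our knowledge, no optimal rate is known for this problem.

The question has also been studied in property testing, where the points carry labels. In the plane, Berman, Murzabulatov and Raskhodnikova [3] proved that order $\varepsilon^{-4/3}$ points are necessary and sufficient among tests that never reject a convex set. For tests that may err in both directions, their lower bound is $\varepsilon^{-5/4}$ [4].

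For $d\ge3$ we know of no sharp result. One can always estimate the set first, which takes order $\varepsilon^{-(d+1)/2}$ points [17, 6]. Chen, Freilich, Servedio and Sun [7] treat a different regime, that of Gaussian samples in growing dimension.

### 1.2. Our main definitions

Let $\mu$ be Lebesgue measure. The distance of a Borel set $S\subset[0,1]^d$ from convexity is
$$\Delta(S)=\inf\{\mu(S\triangle K):K\text{ convex}\}.$$

**Definition 1** ([8]). Let $0<\rho<\pi$ and $h_0>0$. A compact set $S$ is *cone-convex*, written $S\in\mathcal C_{\rho,h_0}$, if every $x\in\partial S$ is the vertex of an open cone of opening angle $\rho$ and height $h_0$ that is disjoint from $S$.

In the *two-sample model* (see, e.g., [9]), we observe $n$ independent uniform points of $[0,1]^d$ and are told which of them lie in $S$. In the *one-sample model*, used in [8], we observe $n$ independent uniform points of $S$.

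**Definition 2.** For a class $\mathcal S$ of sets, put
$$\mathcal R_n(\varepsilon)=\inf_{\rm tests}\Big\{\sup_{S\ \rm convex}\mathbb P_S(\text{reject})+\sup_{S\in\mathcal S,\ \Delta(S)\ge\varepsilon}\mathbb P_S(\text{accept})\Big\},$$
where tests may be randomized. We call $\varepsilon_n$ the *separation rate* if $\limsup_n\mathcal R_n(A\varepsilon_n)\to0$ as $A\to\infty$ and $\liminf_n\mathcal R_n(a\varepsilon_n)\to1$ as $a\to0$.

### 1.3. The separation rates

*The two-sample model.* Theorems 1 and 2 show that the separation rate is
$$n^{-\tau_d},\qquad \tau_d=\frac{2(4d+1)}{(d+1)(3d+2)}.\tag{1.1}$$
This holds whether $\mathcal S$ consists of all Borel sets or only of cone-convex ones. Thus testing takes order $\varepsilon^{-4/3}$ points in the plane and $\varepsilon^{-22/13}$ points in space. The planar upper bound is that of [3], and our lower bound closes the gap left in [4].

*The one-sample model.* Let $d=2$, and let $\mathcal S$ consist of the cone-convex sets with area bounded below. Theorems 2 and 3 show that the separation rate is $n^{-8/11}$. By comparison, the cone-convex hull of [8] estimates such sets at rate $n^{-1/2}$, and even convex sets cannot be estimated faster than $n^{-2/3}$.

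In both models testing is polynomially easier than estimation. This contrasts with testing the convexity of a signal in Gaussian noise [14].

*Where the exponent comes from.* Near a smooth convex boundary, the sample hull has facets of width $h=n^{-1/(d+1)}$. Add dents of depth $\varepsilon\ll h^2$ and width $\sqrt\varepsilon$. One might expect that $d$ inside points are needed to expose an outside point in a dent. In fact two suffice, provided the outside point lies within lateral distance $\varepsilon/h$ of the segment joining them, because the rest of the sample supplies the other vertices.

The expected number of such triples is of order $n^3\varepsilon V_1V_2$, where
$$V_1=\varepsilon^{(d+1)/2},\qquad V_2=\varepsilon^{3/2}(\varepsilon/h)^{d-2}.\tag{1.2}$$
This number is of order one when $\varepsilon=n^{-\tau_d}$. We must prove that every set far from convex contains that many triples, and that no other statistic does better.

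*Related methods.* For the first task we use a random contraction toward the vertices of a simplex that preserves the uniform law. It is a variant of Sethuraman's identity [18]. Contractions toward vertices also drive the Brunn–Minkowski stability theorem of van Hintum, Spink and Tiba [12]. The lower bounds use moment matching, as in [16], combined with a multiscale random boundary. The one-sample test splits the sample and counts points relative to a hull, as is done for volume estimation in [2].

### 1.4. Some notation. The organization of this paper

We write $m=d-1$, $B$ for the closed unit ball, and $\#P$ for the number of vertices of a polytope $P$. The positive constants $c,C$ may change from line to line and never depend on $n$, $\varepsilon$ or $S$. For a density $\pi$ on triples and $J\subset\{1,2,3\}$, the marginal density of the coordinates in $J$ is $\pi_J$. The total mass is $|\pi|$. For Poisson processes and Mecke's formula, see [15].

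Section 2 contains the geometric result behind both upper bounds. Section 3 treats the hull test, Section 4 the lower bounds, and Section 5 the one-sample test. Section 6 lists some open questions. Two technical proofs are deferred to the Appendix.

## 2. The geometry of sets far from convex

We begin with two standard facts.

**Lemma 1.** *Let $P$ be the convex hull of a Poisson process of intensity $N\ge1$ on a Borel set $S\subset R_0B$. Then $\mathbb E\mu(S\setminus P)\le CN^{-2/(d+1)}$ and $\mathbb E\#P\le CN^{m/(d+1)}$.*

*Proof.* Put $\delta=N^{-2/(d+1)}$. The convex subsets of $R_0B$ have a Hausdorff $\delta$-net of log-cardinality at most $C\delta^{-m/2}=CN\delta$ [5]. So there is a family of $e^{CN\delta}$ sets such that each convex subset lies in a member whose volume is larger by at most $C\delta$.

If $\mu(S\setminus P)>C\delta+s$, some member $K$ contains all the points although $\mu(S\setminus K)>s$. This has probability at most $e^{CN\delta-Ns}$, which gives the first bound. By Mecke's formula, $\mathbb E\#P=N\,\mathbb E\mu(S\setminus P)$. ∎

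**Lemma 2.** *Let $\pi$ be a bounded, integrable, nonnegative density on triples. Take three independent Poisson processes whose intensities are constants $n_1,n_2,n_3$ on the sets carrying $\pi_1,\pi_2,\pi_3$. The probability that no triple, with one point from each process, has $\pi>0$ is at most*
$$\sum_{J\ne\varnothing}\frac{\|\pi_J\|_\infty}{|\pi|\prod_{j\in J}n_j}.$$

*Proof.* The sum of $\pi$ over all sampled triples has mean $n_1n_2n_3|\pi|$ and variance $\sum_{J\neq\varnothing}\prod_{j\in J}n_j\prod_{j\notin J}n_j^2\int\pi_J^2$. Apply Chebyshev's inequality. ∎

Now let $S$ be a Borel set and $H$ a convex polytope, which will be a preliminary hull. Assume that
$$\begin{gathered}R_0^{-1}B\subset H,\qquad S\cup H\subset R_0B,\qquad \mu(S\setminus H)\le C_0h^2,\qquad \#H\le C_0h^{-m},\\ \Delta(S)\ge\varepsilon,\qquad \mu(H\setminus S)\le c_0\varepsilon.\end{gathered}\tag{2.1}$$
Constants in this section depend on $d,R_0,C_0$. The numbers $c_0$ and $h$ are assumed small in terms of these. Since $\Delta(S)\le\mu(S\triangle H)$, we have $\varepsilon\le2C_0h^2$.

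**Proposition 1.** *Under (2.1) there is a density $\pi$, carried by triples $(x,x',z)$ with*
$$x,x'\in S,\qquad z\in\operatorname{conv}(H\cup\{x,x'\})\setminus S,$$
*such that $|\pi|\ge c\varepsilon$ and, with $V_1,V_2$ as in (1.2),*
$$\pi_1,\pi_2,\pi_3\le C,\qquad \pi_{12},\pi_{13}\le \frac C{V_1},\qquad \pi_{23}\le \frac C{V_2},\qquad \pi\le \frac C{V_1V_2}.\tag{2.2}$$

*Proof.* **Step 1. A finer polytope.** Fix a Borel set $E\subset S$ with $\mu(E)\le\varepsilon/8$. Let $P$ be the convex hull of $H$ and a Poisson process of intensity $N=C_1/V_1$ on $S\setminus E$. If $C_1$ is large, Lemma 1 shows that with probability at least $1/2$,
$$\mu(S\setminus P)\le\varepsilon/4,\qquad \#P\le C\varepsilon^{-m/2}.\tag{2.3}$$
We fix such a $P$ until Step 5. Call the points of $Z=P\setminus(S\cup H)$ *holes*. Since $\Delta(S)\le\mu(S\triangle P)$, we have $\mu(Z)\ge\varepsilon/2$.

Let $g$ and $g_H$ be the gauge functions of $P$ and $H$. They are convex and $R_0$-Lipschitz, and $g\le g_H$. Every nonzero point of $P$ is uniquely $v/(1+a)$ with $v\in\partial P$ and $a\ge0$. We say that it lies *over* $v$ at *depth* $a$. In these coordinates
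$$d\mu=(1+a)^{-d-1}\,da\,d\nu(v).$$
On each facet, $\nu$ is surface measure multiplied by the distance from the origin to the facet's hyperplane.

Let $u(v)$ be the total length of the set of depths of holes over $v$. Holes have depth at most $R_0^2$, so $U=\int u\,d\nu$ satisfies
$$\varepsilon/2\le\mu(Z)\le U\le C\mu(Z).$$

**Step 2. A move that preserves $\nu$.** Triangulate $\partial P$ without adding vertices, and draw $v_0$ from $\nu$. If $(\beta_e)$ are its barycentric coordinates in its simplex, choose the vertex $e$ with probability $(1-\beta_e)/m$. Independently draw $t\in[0,1]$ with density $mt^{m-1}$, and put
$$v_1=e+t(v_0-e),\qquad \ell=|v_0-e|.$$
At a point with barycentric coordinates $(\beta_e)$, the density of $v_1$ with respect to $\nu$ is
$$\sum_e\int_{1-\beta_e}^1mt^{m-1}\,t^{-m}\,\frac{1-\beta_e}{mt}\,dt=\sum_e\beta_e=1.$$
So $v_1$ is again distributed according to $\nu$.

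Next we add noise. Let $\theta=c_1\varepsilon/h^2$, with $c_1$ small, and let $\lambda=\theta h$. Draw $\zeta$ uniformly from $B$, and put
$$\tilde v=v_1+\lambda\zeta,\qquad v_2=\tilde v/g(\tilde v).$$
Let $\mathsf Q$ be the resulting measure on *moves* $(v_0,e,t,\zeta)$. It has three properties.

(a) *The density of $v_2$ with respect to $\nu$ is $1+O(\lambda)$.* For fixed $\zeta$, the map $v_1\mapsto v_2$ is a bijection of $\partial P$. On a facet with normal $\mathbf n$, its Jacobian with respect to $\nu$ is $g(\tilde v)^{-d}\langle\tilde v,\mathbf n\rangle/\langle v_1,\mathbf n\rangle=1+O(\lambda)$. The same argument applies with $h$ in place of $\lambda$.

(b) *Given $(v_0,e)$, the density of $v_2$ is at most $C/(\ell\lambda^{d-2})$.* Given $v_1$, this density is at most $C\lambda^{-m}$ and vanishes beyond distance $C\lambda$ from $v_1$. The point $v_1$ falls in any ball of radius $C\lambda$ with conditional probability at most $C\lambda/\ell$.

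(c) *We have $\int\ell^{-1}d\mathsf Q\le C\varepsilon^{-1/2}$.* In a simplex with vertex $e$, let $L(\omega)$ be the length of the chord from $e$ in direction $\omega$. Then $\ell=(1-\beta_e)L(\omega)$. Polar coordinates and Hölder's inequality give
$$\int\frac{d\mathsf Q}{\ell}\le C\sum\int L^{m-1}d\omega\le C\Big(\sum\int L^md\omega\Big)^{(m-1)/m}\Big(\sum\int d\omega\Big)^{1/m}.$$
The sums run over all simplices and their vertices. The first sum on the right is a constant times the area of $\partial P$. The second is at most $C\#P$, because the tangent cone at a vertex is convex, so its boundary has bounded area in the unit ball. Now use (2.3).

**Step 3. The defect of a move.** Put $\kappa=(1-R_0\lambda)^{-1}\le2$ and
$$\Sigma=1-\theta+\theta g_H(v_1+h\zeta)-g(\tilde v).$$
We have $\Sigma\ge0$, since $\tilde v=(1-\theta)v_1+\theta(v_1+h\zeta)$. We claim that, for $x'=v_0/(1+a')$ and $z=v_2/(1+a)$,
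$$a\ge\kappa(ta'+\Sigma)\quad\Longrightarrow\quad z\in\operatorname{conv}(H\cup\{e,x'\}).\tag{2.4}$$
Indeed, $v_1=(1-t)e+t(1+a')x'$. So the gauge of this hull at $\tilde v$ is at most
$$(1-\theta)(1+ta')+\theta g_H(v_1+h\zeta)\le g(\tilde v)+ta'+\Sigma\le(1+a)g(\tilde v).$$
The last step uses $g(\tilde v)\ge1/\kappa$. This proves (2.4).

Write $\delta_kg(v)=g(v+k)+g(v-k)-2g(v)$. Convexity gives
$$\Sigma\le\theta(g_H-g)(v_1+h\zeta)+\theta\,\delta_{h\zeta}g(v_1).$$
By (a), the integral of the first term is at most $C\theta\mu(P\setminus H)\le C\theta(U+h^2)$.

For the second term, homogeneity and convexity give $\delta_{h\zeta}g(v)\le\delta_{2h\zeta}g(sv)$ for $1\le s\le2$. Hence
$$\int\delta_{h\zeta}g\,d\nu\le\int_{2R_0B}\delta_{2h\zeta}g\,d\mu\le Ch^2,$$
because the derivative of $g$ along any line is monotone and bounded. Thus $\int\Sigma\,d\mathsf Q\le C\theta(U+h^2)$.

Define the *defect* of a move by
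$$D=u(v_2)-\kappa\big(t\,u(v_0)+\Sigma\big).$$
The variable $t$ is independent of $v_0$ and has mean $1-1/d$. For small $c_1$ and $h$ we obtain
$$\int D\,d\mathsf Q\ge(1-C\lambda)U-\kappa(1-1/d)U-C\theta(U+h^2)\ge\frac U{2d}.\tag{2.5}$$

**Step 4. From moves to triples.** Give each move the weight $D_+$. For a move with $D>0$, choose two points as follows.

- Choose the depth $a'$ of a point $x'$ over $v_0$ uniformly among the shallowest $D/4$ units of length that are not holes. Then $a'\le u(v_0)+D/4$.
- Choose the depth $a$ of a point $z$ over $v_2$ uniformly among the holes deeper than $\kappa(t(u(v_0)+D/4)+\Sigma)$. These have total length at least $D/2$.

By (2.4), $z\in\operatorname{conv}(H\cup\{e,x'\})\setminus S$. All the depths involved are bounded. The weighted densities of $a'$, $a$ and $(a',a)$ are at most $4$, $2$ and $8/D$, respectively. In particular, by (a), the marginal densities of $x'$ and $z$ are at most $C$.

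Discard the triples with $x'\in H\setminus S$, whose mass is at most $Cc_0\varepsilon$. The remaining triples have $x'\in S$. Discard also the moves with $\ell D\le c_2\varepsilon^{3/2}$, whose mass is at most $Cc_2\varepsilon$ by (c). For small $c_0$ and $c_2$, a mass of at least $c\varepsilon$ remains. By (b), the joint density of $(x',z)$ is now at most
$$C/(\varepsilon^{3/2}\lambda^{d-2})\le C/V_2.$$

**Step 5. Spreading out the first point.** If $e$ is a Poisson point, put $x=e$. If $e$ is a vertex of $H$, it is not needed in (2.4). In that case draw $x$ uniformly from $(S\cap H)\setminus E$, which has volume at least $c$.

Average over $P$ on the event (2.3). By Mecke's formula, summing over Poisson vertices multiplies each density bound by at most $N$. We obtain a density $\pi^E$ with $x\notin E$ that satisfies (2.2), except that only $\pi^E_1\le CN$ is known. Scale it down to have mass exactly $c_3\varepsilon$, where $c_3\le1/8$.

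Finally, let $k=\lceil N\rceil$ and define successively
$$E_j=\Big\{x:\ k^{-1}\sum_{i<j}\pi_1^{E_i}(x)>1\Big\},\qquad j=1,\dots,k.$$
Markov's inequality gives $\mu(E_j)\le\varepsilon/8$, so each $E_j$ is admissible in Step 1. The average $\pi=k^{-1}\sum_j\pi^{E_j}$ satisfies $\pi_1\le1+CN/k\le C$ and retains the other bounds. ∎

## 3. The hull test

In the two-sample model, the *hull test* rejects when an outside point lies in the convex hull of the inside points. It has no tuning parameter and never rejects a convex set.

**Theorem 1.** *Let $d\ge2$ and $\alpha>0$. There is $A<\infty$ such that, for all large $n$, the hull test rejects with probability at least $1-\alpha$ for every Borel set $S\subset[0,1]^d$ with $\Delta(S)\ge An^{-\tau_d}$.*

*Proof.* With probability $1-o(1)$ we can extract from the sample five independent Poisson processes of intensity $n/10$. Put $\varepsilon=An^{-\tau_d}$.

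The first process is used to normalize $S$. Since $\mu(S)\ge\Delta(S)\ge\varepsilon$, with probability $1-o(1)$ its inside points have a hull $H_0$ with nonempty interior. By the $\varepsilon$-net theorem [11], with probability $1-o(1)$ every half-space missing these points meets $S$ in volume $O(\log n/n)$.

By John's theorem there are affine coordinates in which $B\subset H_0\subset Q=[-d,d]^d$. Replacing $S$ by $S\cap Q$ changes $\Delta(S)$ by $O(\log n/n)=o(\varepsilon)$ in the original units. The change of coordinates divides volumes by some $J\le C$. The new intensity is $n'=nJ/10$, and the new distance is at least $\varepsilon'=\varepsilon/(2J)$.

Since $\tau_d<1$, we have $\varepsilon'n'^{\tau_d}\ge cA$. Since $\varepsilon'\le\mu(Q)$, the intensity $n'$ is large when $A$ is large. We now drop the primes.

Let $H$ be the hull of a fixed cube inscribed in $B$ and of the inside points of the second process that lie in $Q$. Then $H$ lies in the hull of all the inside points. By Lemma 1, the first line of (2.1) holds with $h=n^{-1/(d+1)}$, with probability at least $1-\alpha/2$, for a suitable $C_0=C_0(d,\alpha)$.

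If $\mu(H\setminus S)>c_0\varepsilon$, the third process hits $H\setminus S$, and the test rejects, except with probability $e^{-c_0n\varepsilon}\le e^{-cA}$.

Otherwise Proposition 1 applies. Any triple charged by $\pi$ and sampled from the last three processes causes rejection. Since $\varepsilon\le Ch^2$, both $nV_1$ and $nV_2$ are bounded. Hence, by Lemma 2, the probability of finding no such triple is at most
$$\frac C{n^3\varepsilon V_1V_2}=C(\varepsilon n^{\tau_d})^{-(3d+2)/2}\le CA^{-(3d+2)/2}.$$
Choose $A$ large. ∎

## 4. Lower bounds

**Theorem 2.** *Fix $0<\rho<\pi$, $h_0>0$ and $\alpha>0$. There is $a>0$ such that the following hold for all large $n$.*

*(a) In the two-sample model with $\mathcal S=\mathcal C_{\rho,h_0}$, we have $\mathcal R_n(an^{-\tau_d})\ge1-\alpha$.*

*(b) In the planar one-sample model with $\mathcal S=\{S\in\mathcal C_{\rho,h_0}:\mu(S)\ge1/3\}$, we have $\mathcal R_n(an^{-8/11})\ge1-\alpha$.*

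We hide small dents in a random convex background. The background will make the dents statistically invisible unless at least three points come close to one of them.

### 4.1. The two priors

Let $x_0$ be the centre of $[0,1]^m$, let $q(x)=\frac14+\frac12|x-x_0|^2$, and put
$$K_0=\{(x,y)\in[0,1]^m\times\mathbb R:\ q(x)\le y\le\tfrac34\}.$$
With $h=n^{-1/(d+1)}$, change coordinates to $\big((x-x_0)/h,\ (y-q(x))/h^2\big)$. This multiplies volumes by $n$.

For a smooth $f$ supported in $|x|\le1/(4h)$, let $S_f$ be obtained from $K_0$ by moving its lower boundary from $y=0$ to $y=f(x)$. The set $S_f$ is convex when $I+D^2f\ge0$.

Our functions $f$ and their gradients will be uniformly bounded. In the original coordinates, $S_f$ is then the image of $K_0$ under a map that differs from the identity by an $O(h)$-Lipschitz map. The image of each exterior half-space contains a cone of opening $\rho$. So $S_f\in\mathcal C_{\rho,h_0}$ for large $n$.

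Choose order $h^{-m}$ disjoint cubes of a fixed large side, called *blocks*. Divide the central unit cube of each block into *cells* of side $\sigma=2^{-L}$. Let $\varphi$ be smooth and supported inside the unit cube centred at $0$. Normalize it so that the least eigenvalue of $D^2\varphi$, minimized over $x$, is $-1$. For the cell with centre $x_j$, put $\psi_j(x)=\sigma^2\varphi((x-x_j)/\sigma)$. We take
$$f=\sum_j\xi_j\psi_j+\text{background}.$$

Let $M=20d$ and $\delta=1/(2M-\frac12)$. The variables $\xi_j/\delta$ are independent Binomial$(2M,\frac12)$ variables, conditioned to be odd under prior 0 and even under prior 1. The second law of $\xi_j$ minus the first is $2^{1-2M}\nabla^{*2M}$, where $\nabla$ is the unit mass at $\delta$ minus the unit mass at $0$.

The background has the same law under both priors. For $l=1,\dots,L$ put
$$s_l=2^l\sigma,\qquad a_l=a_0\big(2^{-\gamma l}+s_l^\gamma\big),\qquad\gamma=\frac1{2d}.$$
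Let $\chi$ be smooth, equal to $1$ on $[-2,2]^m$ and supported in $[-3,3]^m$. A *bump of level $l$* centred at $x_*$ is
$$a_ls_l^2\,\chi(\bar x)\,(\omega_0+\langle\omega,\bar x\rangle),\qquad\bar x=(x-x_*)/s_l,$$
where $(\omega_0,\omega)$ has a fixed smooth, compactly supported density on $\mathbb R^d$.

Place two independent bumps at every point of $s_l\mathbb Z^m$ within sup-distance $1$ of a central cube. The background is the sum of all these independent bumps. Since $\sum_la_l\le Ca_0$, we can fix $a_0$ so that its Hessian has norm at most $\delta/4$.

Under prior 0 we have $\xi_j\le1-\delta/2$, so $S_f$ is convex. Under prior 1, with probability $1-o(1)$, a fixed fraction of the cells have $\xi_j=1+\delta/2$. In such a cell, $F=\frac12|x|^2+f$ satisfies $\delta_kF\le-c\sigma^2$ on a ball of radius $c\sigma$, for some vector $k$ of length $c\sigma$.

Locally $S_f$ is an affine image of the epigraph of $F$. For $x$ in this ball and $0<s<c\sigma^2/2$, the point $(x,F(x)-s)$ lies outside the epigraph. It is the midpoint of the two points
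$$\big(x\pm k,\ F(x\pm k)-\tfrac12\delta_kF(x)-s\big),$$
which lie inside. Any convex set misclassifies one of these three points, and the three parametrizations preserve volume. Each such cell therefore contributes at least $c\sigma^{m+2}$ to the distance from convexity. In the original units,
$$\Delta(S_f)\ge c\,\sigma^2h^2\quad\text{with probability }1-o(1)\text{ under prior 1}.\tag{4.1}$$

### 4.2. The effect of one cell

Fix a cell, move its centre to the origin, and write $\psi=\psi_j$. For each $l$, let $b_l$ be one of the two level-$l$ bumps with nearest centre.

For $X=(x_1,\dots,x_k)$, let $\Gamma_X$ be the signed measure on $\mathbb R^k$ obtained as the image of $\nabla^{*M}(d\xi)\otimes\operatorname{law}(b_1,\dots,b_L)$ under
$$\Big(\xi\psi(x_i)+\sum_lb_l(x_i)\Big)_{i\le k}.$$
It vanishes unless some $x_i$ lies in the cell. Condition on everything except $\xi_j$ and both copies of these bumps. Switching the law of $\xi_j$ then changes the law of $(f(x_i))_i$ by a translate of $2^{1-2M}\,\Gamma_X*\Gamma_X$.

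Let $\|\Gamma\|$ denote total variation. For $y\in\mathbb R^k$, let $\|\Gamma\|_y$ be the total variation of the image of $\Gamma$ under the label map $u\mapsto(1\{y_i\ge u_i\})_i$. Clearly
$$\|\Gamma*\Gamma\|_y\le\int\|\Gamma\|_{y-u}\,|\Gamma|(du).\tag{4.2}$$

**Proposition 2.** *Below, each $x_i$ ranges over the block containing the cell, and each $y_i$ over any interval of a fixed length.*

*(a) For every $X$, we have $\int\|\Gamma_X\|_y\,dy\le C^k\sigma^6$.*

*(b) For every fixed $C'$, we have $\sum_k\frac{C'^k}{k!}\int\|\Gamma_X\|\,dX\le C\sigma^{4m-1}$.*

*(c) If $m=1$, then $\int\sup_y\|\Gamma_X\|_y\,dX\le C^k\sigma^6$.*

The proof is in the Appendix.

*Proof of Theorem 2.* (a) We may give the statistician a labelled Poisson process of intensity $2n$, since it contains $n$ points with probability $1-o(1)$.

Switch the laws of the $\xi_j$ one at a time. Each switch affects only labels in a bounded box above one block. By (4.2) and Proposition 2(a), (b), it changes the law of the data, in total variation, by at most
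$$C\sum_k\frac{C^k}{k!}\iint\|\Gamma_X*\Gamma_X\|_y\,dy\,dX\le C\sigma^{4m+5}.$$
There are $O((h\sigma)^{-m})$ cells. Hence the two mixtures are at distance at most $Ch^{-m}\sigma^{3m+5}$. Take $\sigma$ of order $c'h^{m/(3m+5)}$, with $c'$ small. Then $\sigma^2h^2$ is of order $n^{-\tau_d}$, and (4.1) proves (a).

(b) Now $m=1$. We may give the statistician a Poisson process of intensity $6n$ on $S_f$.

Modify both priors as follows. Independently in each block, with probability $1/2$, replace $f$ by $-\Psi$. Here $\Psi$ is a fixed smooth function supported in the block, with $|\Psi''|\le1$ and $|f|\le\Psi$ for all our $f$. It exists if the block is large enough. Prior 0 is still carried by convex sets, and (4.1) still holds. The data in different blocks are independent.

In one block put $A_f=\{-\Psi\le y<f\}$. Relative to the process for $f=-\Psi$, the likelihood of $f$ is
$$L_f=e^{6\mu(A_f)}1\{\text{no point in }A_f\}.$$
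Thus $\mathbb E[L_fL_{f'}]=e^{6\mu(A_f\cap A_{f'})}$. Both mixture likelihoods are at least $1/2$. Expanding the exponential, the squared Hellinger distance for the block is at most
$$C\sum_k\frac{6^k}{k!}\iint G_k(X,y)^2\,dy\,dX.$$
Here $G_k$ is the difference, between the original priors, of the probabilities that $y_i<f(x_i)$ for all $i\le k$. The integral is over a bounded box in each coordinate.

Switching one cell at a time gives $G_k=\sum_jG_{k,j}$. For each $X$ at most $k$ terms are nonzero, so $G_k^2\le k\sum_jG_{k,j}^2$. By (4.2) and Proposition 2(a), (c),
$$\iint G_{k,j}^2\,dy\,dX\le\int\Big(\sup_y|G_{k,j}|\Big)\Big(\int|G_{k,j}|\,dy\Big)dX\le C^k\sigma^{12}.$$
Sum over the $\sigma^{-1}$ cells of a block and the $O(h^{-1})$ blocks. The total squared Hellinger distance is at most $C\sigma^{11}/h$. Take $\sigma$ of order $c'h^{1/11}$. Then $\sigma^2h^2$ is of order $n^{-8/11}$, and (4.1) proves (b). ∎

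## 5. Testing the convexity of a planar support

Without outside points, no finite sample can refute convexity. Instead we look for a shortage of points in thin slivers just inside the sample hull.

*The test.* Put $\varepsilon=An^{-8/11}$ and $h=n^{-1/3}$. From the first half of the sample, extract three independent Poisson samples $\eta_0,\eta_1,\eta_2$, each of mean size $n/12$. Let
$$H=\operatorname{conv}\eta_0,\qquad\widehat H=\operatorname{conv}(\eta_0\cup\eta_1\cup\eta_2).$$
Place the origin at the centre of a largest disc in $H$. If the extraction fails or $H$ is degenerate, accept.

For $i,j\in\mathbb Z$ write
$$\ell=2^i\sqrt\varepsilon,\qquad b=2^j\varepsilon,\qquad w=w_{ij}=(1+|i|+|j|)^{-3}.$$
Call $(x,x')$ an *$(i,j)$-pair* if $x'=sv$, where $(1-b)_+\le s\le1$, $0<|v-x|\le\ell$, and the line through $x$ and $v$ misses the interior of $H$. Its *sliver* is
$$\{sp:\ p\in[x,x'],\ (1-b)_+\le s\le1\}.$$
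Take all $(i,j)$-pairs in which $x'\in\eta_2$ and $x$ is a point of $\eta_1$ or a vertex of $H$. Let $R_{ij}$ be the part outside $H$ of the union of their slivers. Let $R_*$ be the set of points of $\widehat H$ within $n^{-0.48}$ of $\partial\widehat H$, and give it the weight $w=1$.

For $R\subset\widehat H$, let $k(R)$ be the number of points of the second half of the sample in $R$. Put $n'=k(\widehat H)$ and $p(R)=\mu(R)/\mu(\widehat H)$. The test rejects if either of the following occurs:

1. $\widehat H$ contains a disc of radius $n^{-0.49}$ with no point of the second half.
2. For some $R$ among $R_*$ and the $R_{ij}$, we have $k(R)<n'p(R)-T\sqrt{n'p(R)/w}$.

**Theorem 3.** *Fix $0<\rho<\pi$, $h_0>0$, $\mu_0>0$ and $\alpha>0$. There are constants $T$ and $A$ such that, for all large $n$, the following hold. The test has level at most $\alpha$ over all convex bodies in $[0,1]^2$. It has power at least $1-\alpha$ against every $S\in\mathcal C_{\rho,h_0}$ in $[0,1]^2$ with $\mu(S)\ge\mu_0$ and $\Delta(S)\ge An^{-8/11}$.*

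The cone property enters only through the following consequence:
$$\text{if }z\notin S\text{ and }0<r\le1,\text{ then }z+rB\text{ contains a disc of radius }cr\text{ disjoint from }S.\tag{5.1}$$
This is clear if $z$ is at distance at least $r/2$ from $S$. Otherwise, use the cone at a nearest point of $S$.

We also need a refinement of Proposition 1, which is proved in the Appendix. Write $i_+=\max(i,0)$.

**Proposition 3.** *Assume (2.1), with $d=2$ and $S\in\mathcal C_{\rho,h_0}$. There are $i,j$ with*
$$\ell,b\le C,\qquad V:=w2^{i_+}\varepsilon^{3/2}\le C\ell b,$$
*and a density $\pi$ with $|\pi|\ge cw\varepsilon$ and*
$$\pi_1,\pi_2,\pi_3\le C,\qquad\pi_{12},\pi_{13}\le\frac CV,\qquad\pi_{23}\le\frac C{\ell b},\qquad\pi\le\frac C{V\ell b}.$$
*Its triples satisfy $x,x'\in S$ and $z\notin S\cup H$. Moreover, $z$ lies in the sliver of an $(i,j)$-pair that is either $(x,x')$ or $(e,x')$ for a vertex $e$ of $H$.*

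*Proof of Theorem 3.* *Level.* If $S$ is convex, then $\widehat H\subset S$. A union bound over a grid shows that rule 1 rejects with probability $o(1)$. Given the first half of the sample and $n'$, each $k(R)$ is Binomial$(n',p(R))$. So rule 2 rejects with probability at most $T^{-2}(1+\sum w_{ij})$. Fix $T$ large.

*Preliminary events.* Now let $S$ be an alternative. Below, "with high probability" means outside an event whose probability is a small fixed multiple of $\alpha$. Constants may depend on $\alpha$, but not on $A$.

Let $\phi(x)$ be the angular measure of the lines through $x$ that miss the interior of $H$. The exterior angles of a polygon sum to $2\pi$, so Mecke's formula gives $n\,\mathbb E\int_S\phi\le C$. Together with Lemma 1, this shows that with high probability the first line of (2.1) holds and $n\int_S\phi\le C$. The inner disc exists because $\mu(H)\ge\mu_0/2$. Also, $n'\ge cn$ with high probability.

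Given the first half and $n'$, the count $k(R)$ is binomial with parameter $p'(R)=\mu(R\cap S)/\mu(\widehat H\cap S)$, and
$$p(R)-p'(R)=\frac{\mu(R\setminus S)\mu(\widehat H)-\mu(R)\mu(\widehat H\setminus S)}{\mu(\widehat H)\,\mu(\widehat H\cap S)}.\tag{5.2}$$
By Chebyshev's inequality, rule 2 rejects with high probability if $n(p-p')\ge C\sqrt{np/w}$.

*Holes in the hull.* If $\widehat H\setminus S\not\subset R_*$, then rule 1 rejects, by (5.1). Suppose next that $\widehat H\setminus S\subset R_*$ and $\mu(\widehat H\setminus S)>c_0\varepsilon$. For $R_*$ we then have $n(p-p')\ge cn^{3/11}$ and $\sqrt{np}\le Cn^{0.26}$, so rule 2 rejects with high probability.

It remains to treat the case $\mu(\widehat H\setminus S)\le c_0\varepsilon$. This requires $\mu(H\setminus S)\le c_0\varepsilon$. Condition on such an $H$, take $(i,j)$ from Proposition 3, and put $R=R_{ij}$. Write
$$\sigma=\sqrt\varepsilon/h=\sqrt A\,h^{1/11},\qquad G=nV=w2^{i_+}\sigma^3,\qquad Y=n\ell b=2^{i+j}\sigma^3.$$
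The bounds $\ell,b\le C$ and $G\le CY$ imply $2^j\ge cw$ and $|i|+|j|\le C\log n$.

*The signal.* Put
$$\Lambda_*=nw\varepsilon\min(1,G)\min(1,Y).$$
Then $\Lambda_*\ge cw^3\sigma^8/h\to\infty$. For $\Lambda\ge1$, apply Lemma 2 to $\eta_1$, $\eta_2$ and an auxiliary Poisson process of intensity $n/\Lambda$. A sampled triple puts its auxiliary point in $R\setminus S$. Hence
$$\mathbb E\exp\{-n\mu(R\setminus S)/\Lambda\}\le C\Lambda/\Lambda_*.$$
It follows that $n\mu(R\setminus S)\ge c\Lambda_*$ with high probability.

*The noise.* Each sliver has area at most $C\ell b$. For fixed $x$, the points $x'$ that form an $(i,j)$-pair with it lie in a radially thickened double sector, of area at most $\ell^2\phi(x)+C\ell b$. The expected number of available points $x$ is at most $C/h$, and the expected sum of their angles $\phi(x)$ is at most $C$. Thus
$$\mathbb E[\mu(R)\mid H]\le C\ell b\cdot n(\ell^2+\ell b/h).$$
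In the present case we also have $\mu(R)\le\mu(\widehat H\setminus H)\le Ch^2$. So, with high probability,
$$n\mu(R)\le CW,\qquad W=h^{-1}\min\{1,\ Y(4^i\sigma^2+Y)\}.$$
The subtracted term in (5.2) is negligible, because $nh^2\varepsilon=\sigma^2\to0$. It therefore suffices to make $w\Lambda_*^2/W$ large.

*Comparison.* We have $n\varepsilon=\sigma^2/h$. Distinguishing the cases $Y\ge1$ and $Y<1$ gives
$$\frac{w\Lambda_*^2}W\ge\frac{w^3\sigma^4}h\min(1,G)^2\max\Big\{\min(1,Y)^2,\ \tfrac12\min(1,2^{j-i}\sigma)\Big\}.$$
If $G\ge1$, then $Y\ge c$, and the right side tends to infinity. If $G<1$, it is at least
$$\tfrac12\min\big\{w^5\sigma^{10}/h,\ A^{11/2}w^52^{|i|+j}\big\}.$$
The first entry tends to infinity. Since $2^j\ge cw$, the second is at least $cA^{11/2}w^72^{|i|+|j|}\ge cA^{11/2}$. Choose $A$ large. ∎

**Remark 1.** Some restriction on the alternatives is necessary in the one-sample model. Delete from a square a random half of the cells of a grid that is extremely fine compared with $1/n$. The resulting set is far from convex, yet the law of the sample is almost that of a uniform sample from the square. The cone property excludes this example through (5.1).

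## 6. Final remarks: Some suggestions for further work

*One sample in higher dimensions.* We have not determined the one-sample rate for $d\ge3$. Theorem 2(a) gives a lower bound, since a labelled sample contains an inside sample, but we do not expect it to be sharp.

*Other opening angles.* The null hypothesis $\rho\ge\rho_0$ with $\rho_0<\pi$, also proposed in [8], remains open. Steps 2 and 3 of Proposition 1 use the triangulation of a convex boundary, and would need a substitute for cone-convex hulls.

*Constants.* We have not tracked the dependence on $d$. The test of Section 5 is designed to attain the rate, and its thresholds are conservative. It would be useful to know whether counting points beneath the short edges of a single hull, without splitting the sample, performs equally well.

## Appendix

### Proof of Proposition 2

The bump $b_l$ is supported in $Q_l=[-4s_l,4s_l]^m$, and its cutoff equals $1$ on $[-s_l,s_l]^m$. Put $s_0=\sigma$.

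*Absorbing a dent into a bump.* Suppose that an affine function $\mathcal A$ agrees with $\psi$ at the points $x_i$, $i\in I$, and that $|\mathcal A|\le\kappa a_ls_l^2$ on $Q_l$. Then the cutoff times $\mathcal A$ also agrees with $\psi$ at these points, because $\psi$ vanishes wherever the cutoff differs from $1$.

At these points, adding $\xi\psi$ therefore amounts to translating the coefficient of $b_l$ by $\xi$ times a vector of length at most $C\kappa$. An $M$th finite difference of a smooth compactly supported density, with step $O(\kappa)$, has $L^1$ norm $O(\kappa^M)$. Hence the image of $\nabla^{*M}\otimes\operatorname{law}(b_l)$ under $(\xi\psi(x_i)+b_l(x_i))_{i\in I}$ has total variation at most
$$C\min(1,\kappa)^M.\tag{A.1}$$

The function $\psi$ is bounded by $C\sigma^2$ and is $C\sigma$-Lipschitz. So for at most two points of $Q_l$ we may take
$$\kappa=C\sigma/(a_ls_l)\le C2^{-l/2}.\tag{A.2}$$

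*Parts (a) and (c).* Choose $C_2$ with $|\xi\psi|\le C_2\sigma^2$ and $|b_l|\le\frac34C_2s_l^2$. For $l=0,\dots,L$ put
$$I_l=\Big\{i:\ x_i\in Q_l,\ \Big|y_i-\sum_{l'>l}b_{l'}(x_i)\Big|\le C_2s_l^2\Big\}.$$
These sets increase with $l$. The labels of points outside $I_l$ do not depend on $\xi,b_1,\dots,b_l$.

Let $l_*$ be the first level with $|I_l|\ge3$. The event $\{l_*=l\}$ is determined by $b_l,\dots,b_L$, and on it $|I_{l-1}|\le2$. For $l\ge2$, apply (A.1) and (A.2) to $b_{l-1}$, conditionally on the other bumps. For $l\le1$ use the trivial bound. If no such level exists, apply (A.1) and (A.2) to $b_L$. Summing over these cases gives
$$\|\Gamma_X\|_y\le C\sigma^{M/2}+C\sum_{l=0}^L2^{-Ml/2}\,\mathbb P(|I_l|\ge3).\tag{A.3}$$

The integral of $\mathbb P(|I_l|\ge3)$ over $y$ is at most $C^ks_l^6$. Since $M/2>6$, this proves (a).

For (c), the terms with $l\ge L-1$ are $O(\sigma^{M/2})$. For $l\le L-2$, the bump $b_L$ is affine on $Q_l$. Suppose three points of $Q_l$ span an interval of length $r$. The values of $b_L$ at its endpoints have joint density at most $C/r$. So all three indices belong to $I_l$ with probability at most $Cs_l^4/r$, uniformly in $y$. The integral of this bound over the three positions is at most $Cs_l^6$. Now (A.3) gives (c).

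*Part (b).* Order the points by their sup-distance $r_1\le r_2\le\cdots$ from the origin. Cap these distances at $4$, and give missing points the value $4$. We may assume that $x_1$ lies in the cell.

Apply (A.1) and (A.2) at the largest level with $4s_l<r_3$. This gives
$$\|\Gamma_X\|\le C(\sigma/r_3)^{M/2},$$
a bound that is trivial if there is no such level. Configurations with fewer than three points therefore contribute $O(\sigma^{M/2})$.

Otherwise, let $\ell_X$ be the least altitude of the triangle $x_1x_2x_3$. If $\ell_X>0$, there is an affine interpolant of $\psi$ at its vertices with slope at most $C\sigma^2/\ell_X$. Use it at the largest level with $4s_l<r_4$, and recall that $a_l\ge a_0s_l^\gamma$. Then (A.1) gives
$$\|\Gamma_X\|\le C\min(1,\tau/\ell_X)^M,\qquad\tau=\sigma^2r_4^{-1-\gamma}.$$
This bound too is trivial if there is no such level or if $\ell_X=0$. The geometric mean of the two bounds is
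$$\|\Gamma_X\|\le C(\sigma/r_3)^{M/4}\min(1,\tau/\ell_X)^{M/2}.$$

Consider the triples with $x_1$ in the cell, $x_2,x_3$ within distance $r$ of $x_1$, and $\ell_X\le s$. In such a triple, whichever of $x_2,x_3$ is nearer to $x_1$ lies within $2s$ of the line through the other two points. These triples therefore have measure at most $C\sigma^mr^{m+1}s^{m-1}$.

Sum over dyadic $s\ge\tau$ and dyadic $r\ge\sigma$. For a fixed value of $r_4$, the integral over the three nearest points is at most
$$C\sigma^m\sigma^{m+1}\tau^{m-1}=C\sigma^{4m-1}r_4^{-(1+\gamma)(m-1)}.$$
After summation over $k$, the remaining points form, up to a constant factor, a Poisson process of intensity $C'$. For that process $\mathbb P(r_4\le r)\le Cr^m$. Since $(1+\gamma)(m-1)<m$, the last factor is integrable. This proves (b). ∎

### Proof of Proposition 3

Run Steps 1–3 of Proposition 1 with $\theta=0$. Then $v_2=v_1$, $\Sigma=0$ and $\kappa=1$. The defect is $D=u(v_1)-tu(v_0)$, and $\int D\,d\mathsf Q=U/2$. Given $(v_0,e)$, the point $v_1$ is uniform on $[e,v_0]$.

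Let $u^*(v)$ be the supremum of the depths of holes over $v$, and zero if there are none. We first show that
$$\int u^*\,d\nu\le CU.\tag{A.4}$$
For a dyadic $\beta$, take a maximal $C\beta$-separated subset of $\{v:\beta<u^*(v)\le2\beta\}$. Over each of its points there is a hole of depth between $\beta$ and $2\beta$. By (5.1), near these holes lie disjoint discs of radius $c\beta$ in $P\setminus S$, at depths between $\beta/2$ and $3\beta$. Hence
$$\beta\,\nu\{\beta<u^*\le2\beta\}\le C\mu\big((P\setminus S)\cap\{\beta/2\le\text{depth}\le3\beta\}\big).$$
Sum over $\beta$ and use $\mu(P\setminus S)\le\mu(Z)+c_0\varepsilon\le CU$. This proves (A.4).

Put $\bar a=2u^*(v_1)+u(v_0)$. By (A.4), discarding the moves with $D<c\bar a$ loses a weight of at most $U/4$. Choose $x'$ and $z$ as in Step 4, and discard the triples with $x'\in H\setminus S$. A mass of at least $c\varepsilon$ remains.

Assign a move to class $(i,j)$ if
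$$\ell/2<|v_0-e|\le\ell,\qquad b/2<\bar a\le b,$$
with $\ell$ and $b$ as in Section 5. The depths $a'$ and $a$ are at most $b$, and the line through $e$ and $v_0$ supports $P\supset H$. So $(e,x')$ is an $(i,j)$-pair. The point $v_1/(1+ta')$ lies on $[e,x']$, and $ta'\le a\le b$. Therefore $z$ lies in the sliver of this pair.

Within a class, $D\ge cb$. So the marginal densities of $x'$ and $z$ are at most $C$, and their joint density is at most $C/(\ell b)$. The mass attached to any one vertex is at most $C\ell b$.

By (2.3) and the bounded perimeter of $P$, at most
$$C\min(\varepsilon^{-1/2},\ell^{-1})=C2^{-i_+}\varepsilon^{-1/2}$$
vertices have moves in class $(i,j)$. For each vertex and class, discard the corresponding part if its mass is less than $c'V$. The total loss is at most $Cc'\varepsilon\sum w_{ij}$, so a mass of at least $c\varepsilon$ remains when $c'$ is small. Every surviving class satisfies $\ell,b\le C$ and $V\le C\ell b$.

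For each surviving vertex and class, the densities of $x'$, $z$ and $(x',z)$ are at most $C/V$, $C/V$ and $C/(V\ell b)$ times the mass of that part. Define $x$ and average as in Step 5. The density $\pi^{(i,j)}$ of class $(i,j)$ then satisfies
$$\pi^{(i,j)}_{12},\ \pi^{(i,j)}_{13}\le\frac CV\,\pi^{(i,j)}_1,\qquad\pi^{(i,j)}\le\frac C{V\ell b}\,\pi^{(i,j)}_1.$$
These linear inequalities are preserved by the scaling and the mixture over the sets $E$ in Step 5. Applied to the sum of all classes, that mixture makes the first marginal at most $C$.

The total mass is at least $c\varepsilon$ and $\sum w_{ij}<\infty$. So some class has mass at least $cw_{ij}\varepsilon$. Take its density as $\pi$. ∎
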